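\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,booktabs}
\usepackage[textwidth=5.65in,textheight=8.4in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\skyt}{skyt}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{A short proof of unimodality for Kazhdan--Lusztig\\
polynomials of sparse paving matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Xie and Zhang that
loopless sparse paving matroids have unimodal Kazhdan--Lusztig polynomials.
The proof includes strict unimodality, its three exceptions, and the exact
position of the mode. It compares consecutive coefficients term by term in
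a positive sum formula, and every step can be checked by hand.
\end{abstract}

\section{Introduction}
The Kazhdan--Lusztig polynomial of a matroid was defined by Elias,
Proudfoot and Wakefield~\cite{EPW}. Its coefficients are nonnegative by a
theorem of Braden, Huh, Matherne, Proudfoot and Wang~\cite{BHMPW}, but
examples of Cheng and Liu~\cite{CL} show that they need not be unimodal.
For uniform matroids, unimodality follows from the log-concavity proved by
Xie and P.~B.~Zhang~\cite{XZlc}.

A matroid of rank $d$ is \emph{sparse paving} if each of its $d$-subsets is
a basis or a circuit-hyperplane. Such matroids conjecturally make up almost
all matroids~\cite{MNWW}. Lee, Nasr and Radcliffe~\cite{LNR} computed their
Kazhdan--Lusztig polynomials, and Xie and Z.-R.~Zhang~\cite{XZ} proved
unimodality and located the modes. The proof in~\cite{XZ} uses recurrences
in the rank, the corank and the coefficient index, together with sign checks
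on six polynomial expansions, two of which have more than $200$ terms.
P.~B.~Zhang~\cite{Zhang} then proved real-rootedness, by a residue analysis
in ranks at least $17$ and exact computation in ranks $5$ to $16$. This gives
a second proof of unimodality, although real-rootedness alone neither locates
the mode nor decides when two coefficients are equal. Here we prove the
unimodality and mode theorems of~\cite{XZ} directly, using no result
of~\cite{XZ} or~\cite{Zhang}.

Recall that the polynomials $P_M(t)$, for loopless matroids $M$, are
characterized by $P_M(t)=1$ in rank zero, $\deg P_M(t)<\rk M/2$ in positive
rank, and
\[
t^{\rk M}P_M(t^{-1})=\sum_{F}\chi_{M|F}(t)P_{M/F}(t),
\]
where $F$ runs over the flats and $\chi$ is the characteristic polynomial.
A polynomial $c_0+\dots+c_st^s$ of degree $s$ is \emph{unimodal} if
$c_0\leq\dots\leq c_j\geq\dots\geq c_s$ for some $j$, and \emph{strictly
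unimodal} if all these inequalities can be taken strict. A \emph{mode} is the
index of a largest coefficient.

From now on, $M$ denotes a loopless sparse paving matroid with rank $d$,
corank $m$, and exactly $\lambda$ circuit-hyperplanes. The uniform matroid of
this rank and corank is $U_{m,d}$.

\begin{theo}[{\cite[Theorem~1.1]{XZ}}]\label{thm:main}
Every such $M$ has a unimodal Kazhdan--Lusztig polynomial. For $d\geq5$ and
$m\geq1$, strict unimodality fails only when $(m,d,\lambda)$ is $(4,5,3)$,
$(5,5,25)$ or $(6,5,66)$, and then the coefficients of $t$ and $t^2$ coincide.
\end{theo}

\begin{theo}[{\cite[Theorem~1.2]{XZ}}]\label{thm:mode}
Let $m\geq2$ and $d\geq5$. Put $\kappa=\lfloor d/3\rfloor+1$ if
$d\equiv2\pmod3$ and $d\leq3m-7$, and $\kappa=\lfloor d/3\rfloor$ otherwise.
In the four cases
\[
\begin{array}{c|cccc}
(m,d)&(4,5)&(5,5)&(5,8)&(6,11)\\ \hline
\lambda&\geq4&\geq26&\geq83&\geq940
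\end{array}
\]
the only mode of $P_M(t)$ is $\lfloor d/3\rfloor$. In all other cases,
$\kappa$ is a mode.
\end{theo}

As in~\cite{XZ}, we compare the coefficients of $t^i$ and $t^{i+1}$
separately for $d\geq3i+3$, $d\leq3i+1$ and $d=3i+2$. Our treatment of corank
one and of the first three coefficients also follows that paper closely.
What changes is the formula for the uniform coefficients. We apply a positive
sum formula of Lee, Nasr and Radcliffe to their skew shape \emph{after
rotating it}. Passing from $i$ to $i+1$ then multiplies the $r$th summand by a
quadratic polynomial in $r$. When $d=3i+2$, the change in that summand is a
positive multiple of $m-i-2-r$, which explains the threshold $d\leq3m-7$.
The summands decay quickly, so a few bounds on their moments control all
three ranges. No induction is needed, and only eleven pairs $(m,d)$ are
evaluated numerically.

Section~\ref{sec:formulas} sets up the formula and the moment bounds.
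Section~\ref{sec:unimodality} treats $d\neq3i+2$, which already gives
unimodality. Section~\ref{sec:mode} treats $d=3i+2$ and finishes the proofs of
both theorems.

\section{Coefficient formulas and estimates}\label{sec:formulas}
\subsection{The sparse paving formula}
Let $m\geq1$ and $d\geq3$, and put
\[
n=m+d,\qquad C=\binom nm,\qquad K=\max\{m,d\}+1.
\]
Two circuit-hyperplanes share at most $d-2$ elements. Counting their
$(d-1)$-subsets and their $(d+1)$-supersets gives
$\lambda d\leq\binom n{d-1}$ and $\lambda m\leq\binom n{d+1}$.
This is the known bound~\cite{FV,LNR}
\begin{equation}\label{eq:lambda}
\lambda\leq C/K.
\end{equation}

Write $a_i=[t^i]P_M(t)$ and $u_i=[t^i]P_{U_{m,d}}(t)$, so that $a_0=u_0=1$.
For $x,y\geq2$ and $i\geq1$, take a rectangle with two rows and $i+1$ columns,
extend its first column downward to height $x$, and extend its last column
upward to height $y$. Let $\skyt(x,i,y)$ count the standard tableaux of this
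skew shape. Lee, Nasr and Radcliffe
\cite[Theorem~1.1, Lemmas~2.3 and~2.4]{LNR} proved that, for
$1\leq i\leq\lfloor(d-1)/2\rfloor$,
\begin{equation}\label{eq:a}
a_i=u_i-\lambda\omega_i,\qquad
\omega_i=\frac{2\,d!}{(i-1)!\,(i+1)!\,(d-2i-1)!\,(d-i-1)(d-i+1)},
\end{equation}
that $u_i=\skyt(m+1,i,d-2i+1)$, and that
\[
\skyt(x,i,y)=\binom{x+i-2}{i}\binom{x+y+2i-2}{y+i-1}
\sum_{r=0}^{y-2}\binom{y+i-r-3}{i-1}\bigg/\binom{x+i+r}{r+1}.
\]
Rotating a tableau by a half turn and reversing the order of its entries
shows that $\skyt(x,i,y)=\skyt(y,i,x)$. This symmetry of the uniform
coefficients is known; see~\cite{GPY,LNRrho}. We may therefore take
$(x,y)=(d-2i+1,m+1)$. With
\[
p=m+i,\qquad q=d-i,
\]
the result is
\begin{equation}\label{eq:u}
u_i=\sum_{r=0}^{m-1}v_r,\qquad
v_r=\frac{n!\,(r+1)!\,(q-1)!\,(p-r-2)!}
{(i-1)!\,i!\,(d-2i-1)!\,(m-1-r)!\,p!\,(q+r+1)!}.
\end{equation}
We set $v_r=0$ for $r\geq m$.

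\subsection{Consecutive ratios}
From here on, $1\leq i\leq\lfloor(d-3)/2\rfloor$, or equivalently
$q\geq i+3\geq4$. Let $v'_r$ be the $r$th summand of $u_{i+1}$. Replacing
$(i,p,q)$ by $(i+1,p+1,q-1)$ in \eqref{eq:u} and \eqref{eq:a} gives
\begin{align}
v'_r&=\Gamma\cdot\frac{p-1-r}{p+1}\cdot\frac{q+1+r}{q+1}\cdot v_r,
\qquad\Gamma:=\frac{(q-i-1)(q+1)}{i(i+1)}\cdot\frac{q-i-2}{q-1},
\label{eq:vratio}\\
\rho&:=\frac{\omega_{i+1}}{\omega_i}
=\Gamma\cdot\frac{i+1}{i+2}\cdot\frac{(q-1)^2}{q(q-2)}
=\frac{q^2-1}{i(i+2)}\cdot\frac{q-i-1}{q}\cdot\frac{q-i-2}{q-2}.
\label{eq:rho}
\end{align}
For fixed $i$, both $\Gamma$ and $\rho$ are products of positive increasing
functions of $q$. Evaluating at $d=3i+1$, $3i+2$ and $3i+3$, we get
\begin{align}
\rho&\leq\frac{4i(i^2-1)}{(i+2)(4i^2-1)}&&\text{if }d\leq3i+1,
\label{eq:low}\\
\Gamma&=\frac{2i+3}{2i+1},\qquad\rho=1+\frac3{4i(i+2)}&&\text{if }d=3i+2,
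\label{eq:mid}\\
\Gamma&\geq\frac{(i+2)^2}{i(i+1)}>\frac{i+3}{i},\qquad\rho>1
&&\text{if }d\geq3i+3.
\label{eq:high}
\end{align}

\begin{lem}\label{lem:corank-one}
If $m=1$ and $d\geq5$, then $P_M(t)$ is strictly unimodal.
\end{lem}
\begin{proof}
By \eqref{eq:lambda}, $\lambda\leq1$. If $\lambda=1$, then $M$ is the direct
sum of $U_{1,d-1}$ and a coloop, so $P_M(t)=P_{U_{1,d-1}}(t)$ by
multiplicativity~\cite[Proposition~2.7]{EPW}. It thus suffices to treat
$U_{1,d}$ for $d\geq4$. The sum \eqref{eq:u} then has one term, which gives
$u_1=(d+1)(d-2)/2>u_0$ and $u_{i+1}/u_i=\Gamma i/(i+2)$. This ratio exceeds $1$
for $d\geq3i+3$ by \eqref{eq:high}. It is less than $1$ for $d\leq3i+2$ by
\eqref{eq:mid} and the monotonicity of $\Gamma$.
\end{proof}

\subsection{Estimates for the summands}
Formula \eqref{eq:u} shows that
\begin{equation}\label{eq:step}
(p-2-r)(q+2+r)\,v_{r+1}=(r+2)(m-1-r)\,v_r\qquad(r\geq0).
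\end{equation}
We sum this relation against test functions, as in Stein's method for
discrete distributions. Unmarked sums run over $r\geq0$.

\begin{lem}\label{lem:moments}
The summands satisfy
\begin{align}
\sum r\,v_r&\leq\frac2{q-2}\sum v_r,\label{eq:m1}\\
\sum_{r\geq1}(r-1)v_r&\leq\frac3{q-2}\sum_{r\geq1}v_r,\label{eq:m2}\\
\sum r(r+2)v_r&\leq\frac3{q-3}\sum(r+2)v_r.\label{eq:m3}
\end{align}
\end{lem}
\begin{proof}
Since $m-1\leq p-2$, relation \eqref{eq:step} implies
$(q+2+r)v_{r+1}\leq(r+2)v_r$. If $g\geq0$ and $g(0)=0$, multiplying by
$g(r+1)$ and summing yields
\[
\sum\bigl[(q+1+r)g(r)-(r+2)g(r+1)\bigr]v_r\leq0.
\]
For $g(r)=r$, the bracket is $(q-2)r-2$. For $g(r)=\max\{r-1,0\}$, it is $0$ at
$r=0$ and $(q-2)(r-1)-3$ for $r\geq1$. For $g(r)=r(r+2)$, it is
$(r+2)\bigl((q-3)r-3\bigr)$.
\end{proof}

The next lemma bounds the correction term in \eqref{eq:a}.

\begin{lem}\label{lem:correction}
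Put $\eta=\dfrac{2p(p-1)}{(i+1)mK}$. Then
$\lambda\omega_i\leq\dfrac q{q-1}\,\eta\,v_0$. If $m\geq i+3$, then also
$\lambda\omega_i\leq\eta\,u_i$.
\end{lem}
\begin{proof}
The first bound follows from \eqref{eq:lambda} and
\[
\frac{\omega_i}{v_0}=\frac{2p(p-1)}{(i+1)mC}\cdot\frac q{q-1}.
\]
For the second, sum \eqref{eq:step} over $r$ to obtain
\begin{align*}
(p-1)(q+1)v_0&=\sum\bigl[(p-1-r)(q+1+r)-(r+2)(m-1-r)\bigr]v_r\\
&=\sum\bigl[(p-1)(q+1)-2(m-1)-(q-i-1)r\bigr]v_r.
\end{align*}
Hence
\[
\frac{v_0}{u_i}\leq1-\frac{2(m-1)}{(p-1)(q+1)}.
\]
When $m\geq i+3$, we have $2(m-1)/(p-1)\geq(i+2)/(i+1)>(q+1)/q$. Thus
$v_0/u_i\leq(q-1)/q$, and the second bound follows from the first.
\end{proof}

\section{Proof of unimodality}\label{sec:unimodality}
In this section and the next, we assume $m\geq2$ and $d\geq5$.

\subsection{The increasing range}
Here the summands with $r\geq1$ increase in total, and the increase of $v_0$
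alone outweighs that of the correction.

\begin{prop}\label{prop:up}
Let $d\geq3i+3$. If $i=1$, assume also that $d\geq7$ and $m\leq4$. Then
$a_{i+1}>a_i$.
\end{prop}
\begin{proof}
The hypotheses give $q\geq2i+3$ and $q\geq i+5$. Put
\[
\bar r=\frac{\sum_{r\geq1}rv_r}{\sum_{r\geq1}v_r},\qquad
\varepsilon_0=\frac{\lambda\omega_i}{v_0},\qquad
f(x)=\Gamma\,\frac{x-1}{x+1}-1.
\]
We have $\bar r\leq1+3(m-2)/(i+3)$. Indeed, $\bar r=1$ when $m=2$, and
\eqref{eq:m2} applies when $m\geq3$. Equivalently,
$p-1-\bar r\geq i(p+1)/(i+3)$. So \eqref{eq:vratio} and \eqref{eq:high} give
\[
\sum_{r\geq1}v'_r\geq\Gamma\,\frac{p-1-\bar r}{p+1}\sum_{r\geq1}v_r
>\sum_{r\geq1}v_r.
\]
Since $v'_0-v_0=f(p)v_0$, it follows that
\begin{equation}\label{eq:up}
a_{i+1}-a_i>v_0\bigl(f(p)-\varepsilon_0(\rho-1)\bigr).
\end{equation}
Moreover, $q(q-2)\geq(2i+3)(2i+1)>(i+1)(2i+5)$, so by \eqref{eq:rho},
\[
1<\rho<\Gamma\,\frac{i+1}{i+2}\Bigl(1+\frac1{(i+1)(2i+5)}\Bigr)
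=\Gamma\,\frac{2i+3}{2i+5}=1+f(2i+4).
\]
By \eqref{eq:up}, it remains to show that $f(p)\geq\varepsilon_0f(2i+4)$.

Suppose first that $m\leq i+4$, so $i+2\leq p\leq2i+4$. We apply
Lemma~\ref{lem:correction} with $(p-1)/m\leq(i+1)/2$ and $K\geq d+1$, and get
\[
\varepsilon_0\leq\frac{pq}{(d+1)(q-1)}=\frac{p}{d-(i+1)/q}
<\frac p{d-1}\leq\frac p{2i+4}.
\]
The function $f(x)-xf(2i+4)/(2i+4)$ is concave and vanishes at $x=2i+4$. It is
positive at $x=i+2$, because \eqref{eq:high} gives
\[
2f(i+2)-f(2i+4)=\Gamma\,\frac{2i^2+5i+1}{(i+3)(2i+5)}-1>0.
\]
It is therefore nonnegative at $x=p$, as required.

Now suppose that $m\geq i+5$, so $i\geq2$. Both $(p-1)/m$ and $p/(m+1)$ decrease
with $m$, and Lemma~\ref{lem:correction} with $K\geq m+1$ gives
\[
\varepsilon_0\leq\frac{(2i+3)(2i+4)}{(i+1)^2}\cdot\frac{2i+5}{(i+5)(i+6)}
\leq\frac{56}9\cdot\frac9{56}=1,
\]
since both displayed fractions in $i$ are largest at $i=2$. As $f$ is
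increasing, $f(p)\geq f(2i+4)\geq\varepsilon_0f(2i+4)$.
\end{proof}

\subsection{The decreasing range}
\begin{prop}\label{prop:down}
If $2i+3\leq d\leq3i+1$, then $a_{i+1}<a_i$.
\end{prop}
\begin{proof}
The range forces $i\geq2$. Put $\varepsilon=\lambda\omega_i/u_i$ and
$\tau=u_{i+1}/(\rho u_i)$, so that
\begin{equation}\label{eq:tau}
a_i=(1-\varepsilon)u_i,\qquad a_{i+1}=\rho(\tau-\varepsilon)u_i.
\end{equation}
In \eqref{eq:vratio}, bound $p-1-r$ by $p-1$ and apply \eqref{eq:m1}. This gives
\[
u_{i+1}\leq\Gamma\cdot\frac{p-1}{p+1}\cdot\frac{q(q-1)}{(q+1)(q-2)}\cdot u_i.
\]
Using \eqref{eq:rho} and $q>i+1$, we deduce that
\begin{equation}\label{eq:taubound}
\tau\leq\frac{p-1}{p+1}\cdot\frac{i+2}{i+1}\cdot\frac{q^2}{q^2-1}
<\frac{p-1}{p+1}\cdot\frac{i+1}{i}=1+\frac{m-i-1}{i(p+1)}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\varepsilon<1\qquad\text{and}\qquad
1-\varepsilon\geq\frac{i-1}{i+1}\cdot\frac{m-i-1}{p+1}.
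\end{equation}

For $2\leq m\leq i+3$, use Lemma~\ref{lem:correction} with $v_0\leq u_i$,
$q\geq i+3$ and $K\geq2i+4$. The function $p(p-1)/m$ is convex in $m$, so it is
largest at $m=2$ or $m=i+3$. Thus
\[
\varepsilon\leq\frac{i+3}{(i+1)(i+2)^2}\cdot\frac{p(p-1)}m
\leq\max\Bigl\{\frac{i+3}{2(i+2)},\frac{2(2i+3)}{(i+2)^2}\Bigr\}\leq\frac78.
\]
The right side of the second inequality in \eqref{eq:claim} is at most
$(i-1)/\bigl((i+1)(i+2)\bigr)<1/8$, so the claim holds.

For $m\geq i+4$, use the second bound of Lemma~\ref{lem:correction}, with
$K\geq m+1$ and $p(p-1)=m(m+1)+(i-1)(2m+i)$. It gives
\[
1-\varepsilon\geq\frac{i-1}{i+1}\Bigl(1-\frac{2(2m+i)}{m(m+1)}\Bigr).
\]
Since $(m-i-1)/(p+1)=1-2(i+1)/(p+1)>0$, the claim follows from
\[
\frac{2m+i}{m}\cdot\frac{p+1}{m+1}\leq\frac{3i+8}{i+4}\cdot\frac{2i+5}{i+5}
=i+1-\frac{(i-2)(i^2+6i+10)}{(i+4)(i+5)}\leq i+1.
\]

Now $a_i>0$, and \eqref{eq:tau}--\eqref{eq:claim} together with \eqref{eq:low}
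yield
\begin{align*}
\frac{a_{i+1}}{a_i}&=\rho\Bigl(1+\frac{\tau-1}{1-\varepsilon}\Bigr)
<\rho\Bigl(1+\frac{i+1}{i(i-1)}\Bigr)\\
&\leq\frac{4(i+1)(i^2+1)}{(i+2)(4i^2-1)}
=1-\frac{(i-2)(4i+3)}{(i+2)(4i^2-1)}\leq1.\qedhere
\end{align*}
\end{proof}

\subsection{The first three coefficients}
Put $B=C/(m+1)$, so that $\lambda\leq B$. The formulas of Elias, Proudfoot and
Wakefield~\cite[Corollary~2.20]{EPW} for the linear and quadratic coefficients
can be written as
\begin{equation}\label{eq:u12}
u_1=dB-n,\qquad
u_2=\binom n2+d(d-1)\Bigl(\frac{d-4}2-\frac{d-3}{m+2}\Bigr)B.
\end{equation}
By \eqref{eq:a}, $\omega_1=d-1$ and $\omega_2=d(d-2)(d-4)/3>\omega_1$.

\begin{lem}\label{lem:first}
We have $a_1>a_0$. Moreover, $a_2>a_1$ if $d\geq6$, or if $d=5$ and $m\geq8$.
\end{lem}
\begin{proof}
Write $a_1=(B-n)+(d-1)(B-\lambda)$, and note that
\[
B=\frac n2\prod_{j=2}^{d-1}\frac{m+j}{j+1}\geq\frac{(m+2)(m+3)(m+4)}{120}\,n.
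\]
If $m\geq3$, then $a_1\geq B-n\geq3n/4>1$. If $m=2$, then $B\geq n$ and
$\lambda\leq C/6=B/2$, so $a_1\geq(d-1)n/2>1$.

Next, \eqref{eq:u12} and $\lambda\leq B$ give
\[
a_2-a_1\geq\binom{n+1}2+
B\Bigl(\frac{d(d+1)(d-4)}6-\frac{d(d-1)(d-3)}{m+2}-1\Bigr).
\]
The factor multiplying $B$ increases with $m$. It is zero at $(m,d)=(8,5)$.
At $m=5$ it equals $d(d^2+3d-46)/42-1$, which is positive for $d\geq6$.
Proposition~\ref{prop:up} covers $m\leq4$ when $d\geq7$. Finally, for $d=6$ and
$m=2,3,4$, the difference $a_2-a_1$ is $50-11\lambda$, $171-11\lambda$ and
$433-11\lambda$, respectively. These are positive, since \eqref{eq:lambda}
bounds $\lambda$ by $4$, $12$ and $30$.
\end{proof}

\subsection{The signs away from \texorpdfstring{$d=3i+2$}{d=3i+2}}
Propositions~\ref{prop:up} and~\ref{prop:down} and Lemma~\ref{lem:first}
combine to give the following.

\begin{theo}\label{thm:signs}
Let $0\leq j\leq\lfloor(d-3)/2\rfloor$. Then $a_{j+1}>a_j$ if $d\geq3j+3$, and
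$a_{j+1}<a_j$ if $d\leq3j+1$.
\end{theo}

At most one difference is left undecided, and it lies between the increasing
and decreasing ranges. Hence $P_M(t)$ is unimodal.

\section{The mode}\label{sec:mode}
Let $d=3i+2$ with $i\geq1$, so that $q=2i+2$, and put $D=p-q=m-i-2$. By
\eqref{eq:mid}, $\Gamma=(q+1)/(q-1)$. We substitute the identity
\[
(p-1-r)(q+1+r)-(p+1)(q-1)=(r+2)(D-r)
\]
into \eqref{eq:vratio} and use the value of $\rho$ in \eqref{eq:mid} to obtain
\begin{equation}\label{eq:critical}
a_{i+1}-a_i=\frac{\sum(r+2)(D-r)v_r}{(p+1)(2i+1)}
-\frac{3\lambda\omega_i}{4i(i+2)}.
\end{equation}

\subsection{The negative range}
\begin{lem}\label{lem:negative}
If $m\leq i+2$, then $a_{i+1}<a_i$.
\end{lem}
\begin{proof}
Here $D\leq0$, so no term of \eqref{eq:critical} is positive. The term with
$r=1$ is negative because $m\geq2$.
\end{proof}

\subsection{The positive range}
\begin{lem}\label{lem:positive}
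Let $i\geq2$ and $m\geq i+3$. If $(m,d)$ is none of $(5,8)$, $(6,8)$, $(6,11)$,
$(7,14)$, then $a_{i+1}>a_i$.
\end{lem}
\begin{proof}
Put $\xi=3/(2i-1)$, so that $\xi\leq1\leq D$. By \eqref{eq:m3},
\[
\sum(r+2)(D-r)v_r\geq(D-\xi)\sum(r+2)v_r\geq2(D-\xi)u_i.
\]
Also $\lambda\omega_i\leq\eta u_i$ by Lemma~\ref{lem:correction}. So
\eqref{eq:critical} is positive whenever
\begin{equation}\label{eq:test}
\frac m{p-1}\cdot\frac Kp\cdot\frac{D-\xi}{p+1}>\frac{3(2i+1)}{4i(i+1)(i+2)}.
\end{equation}
For fixed $i$, the left side increases when $m$ is replaced by $m+1$. If
$m\geq d$, then $K=m+1$ and all three factors increase. If $m<d$, then $K$ is
unchanged, $m/(p-1)$ increases, and $(D-\xi)/\bigl(p(p+1)\bigr)$ increases because
$p=D+2i+2>2D$.

At $m=i+3$, inequality \eqref{eq:test} reduces to
\[
1-\frac3{2i-1}>\frac{2i+1}{i}\cdot\frac{2i+3}{i+1}\cdot\frac1{i+3}.
\]
This reads $2/3>143/240$ for $i=5$. As $i$ grows, the left side increases and
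the right side decreases, so it holds for all $i\geq5$. At
$(i,m)=(2,7),(3,7),(4,8)$, inequality \eqref{eq:test} reads
\[
\frac7{40}>\frac5{32},\qquad\frac{98}{825}>\frac7{80},\qquad
\frac{10}{91}>\frac9{160},
\]
respectively. By monotonicity in $m$, only the four listed pairs are left.
\end{proof}

\subsection{The eight remaining pairs}
For $i=1$, Lemmas~\ref{lem:first} and~\ref{lem:negative} leave only
$4\leq m\leq7$. We evaluate these pairs, and the four pairs of
Lemma~\ref{lem:positive}, from \eqref{eq:a} and \eqref{eq:u}. Each sum has at
most seven terms. The last column is the bound \eqref{eq:lambda} on $\lambda$.
\begin{center}\small
\begin{tabular}{@{}ccrrrr@{}}
\toprule
$(m,d)$&$i$&$u_i$&$u_{i+1}$&$a_{i+1}-a_i$&$\lfloor C/K\rfloor$\\
\midrule
$(4,5)$&$1$&$117$&$120$&$3-\lambda$&$21$\\
$(5,5)$&$1$&$200$&$225$&$25-\lambda$&$42$\\
$(6,5)$&$1$&$319$&$385$&$66-\lambda$&$66$\\
$(7,5)$&$1$&$483$&$616$&$133-\lambda$&$99$\\
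$(5,8)$&$2$&$15522$&$16016$&$494-6\lambda$&$143$\\
$(6,8)$&$2$&$33124$&$35672$&$2548-6\lambda$&$333$\\
$(6,11)$&$3$&$2333080$&$2384760$&$51680-55\lambda$&$1031$\\
$(7,14)$&$4$&$383584635$&$389554473$&$5969838-637\lambda$&$7752$\\
\bottomrule
\end{tabular}
\end{center}
The difference is always positive for $(7,5)$, $(6,8)$ and $(7,14)$, and it is
never negative for $(6,5)$. For $(4,5)$, $(5,5)$, $(5,8)$ and $(6,11)$, it is
negative precisely when $\lambda$ is at least $4$, $26$, $83$ and $940$,
respectively. Since $6\nmid494$ and $55\nmid51680$, it vanishes only at
$(m,d,\lambda)=(4,5,3)$, $(5,5,25)$ and $(6,5,66)$.

\begin{proof}[Proof of Theorem~\ref{thm:mode}]
If $d\not\equiv2\pmod3$, then $\lfloor d/3\rfloor$ is the unique mode by
Theorem~\ref{thm:signs}. If $d=3i+2$, that theorem places every mode in
$\{i,i+1\}$, and the condition $d\leq3m-7$ means $m\geq i+3$. For $m\leq i+2$,
the mode is $i$ by Lemma~\ref{lem:negative}. For $m\geq i+3$,
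Lemmas~\ref{lem:first} and~\ref{lem:positive} and the table give
$a_{i+1}\geq a_i$, apart from the four stated cases, in which $a_{i+1}<a_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m=0$ or $d\leq4$, then $\deg P_M(t)\leq1$ and unimodality is trivial.
Lemma~\ref{lem:corank-one} handles $m=1$ and $d\geq5$. For $m\geq2$ and
$d\geq5$, Theorem~\ref{thm:signs} shows that
$a_0,\ldots,a_{\lfloor(d-1)/2\rfloor}$ is unimodal, and strictly so unless
$d=3i+2$ and $a_{i+1}=a_i$. Deleting a final zero term would affect neither
property. By Lemmas~\ref{lem:first}, \ref{lem:negative} and~\ref{lem:positive}
and the table, the equality $a_{i+1}=a_i$ holds only for the three stated
triples. There $P_M(t)$ is $1+105t+105t^2$, $1+100t+100t^2$ and $1+55t+55t^2$,
respectively.
\end{proof}

\end{document}
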